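\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Ce}{C^*_e}
\newcommand{\fp}[1]{\mathop{\ast}\nolimits_{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{C*-envelopes of free products without hyperrigidity}
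\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the C*-envelope of any free product of unital operator algebras amalgamated over a C*-algebra $D$. It is a canonical subalgebra of a full free product amalgamated over $D^{**}$. We deduce that the C*-envelope commutes with all free products over $D$ exactly when $D$ is finite-dimensional. We also obtain the C*-envelope of the semicrossed product by a free semigroup of unital endomorphisms which need not be injective.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\calA_i)_{i\in I}$ be unital operator algebras with a common unital C*-subalgebra $D$. We study the following problem: is it true that
\begin{equation}\label{eq:duncan}
\Ce\bigl(\fp{D}\calA_i\bigr)=\fp{D}\Ce(\calA_i),
\end{equation}
and if not, what should replace the right hand side? Here $\Ce$ is the C*-envelope, the free products are the universal ones, and equality means that the canonical surjection from right to left is injective. We call \eqref{eq:duncan} \emph{Duncan's formula}, since Duncan introduced it to compute C*-envelopes in multivariable dynamics \cite{Duncan1}. Semicrossed products by free semigroups and operator algebras of edge-colored graphs are amalgamated free products whose factors have well understood envelopes. The problem asks how those envelopes are to be assembled.

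An operator algebra $\calA$ is \emph{hyperrigid} \cite{Arveson2} if each unital $*$-representation of $\Ce(\calA)$ is the only unital completely positive extension of its restriction to $\calA$. The earlier work on the problem is built on this notion:
\begin{enumerate}
\item Formula \eqref{eq:duncan} holds when the factors are hyperrigid. This is due to Duncan \cite{Duncan1}, with a gap in the proof closed by Davidson, Fuller and Kakariadis \cite{DFK}. They use it to find the envelope of the semicrossed product by a free semigroup of injective unital endomorphisms.
\item Dor-On and Salomon \cite{DorOnSalomon} characterize the representations of a free product which have the unique extension property, and apply this to colored graphs.
\item Chatzinikolaou \cite{Chatz} proves the analogue of \eqref{eq:duncan} for the coproduct of two hyperrigid operator systems.
\end{enumerate}
Hyperrigidity is a serious restriction. It fails for the noncommutative disc algebra on infinitely many generators \cite{Duncan2}, and for every tensor algebra whose Katsura ideal acts degenerately \cite{Kim}. To our knowledge, the problem has remained open without this hypothesis.

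Our solution is to enlarge the amalgam. Write $\wt\calA_i$ for the norm closed subalgebra of the bidual $\calA_i^{**}$ generated by $\calA_i$ and $D^{**}$.

\begin{theorem}\label{thm:A}
For every family $(\calA_i)_{i\in I}$ as above, $\Ce(\fp{D}\calA_i)$ is the C*-subalgebra of
\[
\fp{D^{**}}\Ce(\wt\calA_i)
\]
generated by the algebras $\calA_i$.
\end{theorem}

This also decides when the original formula is valid.

\begin{theorem}\label{thm:B}
For a unital C*-algebra $D$, the following are equivalent:
\begin{enumerate}
\item Duncan's formula holds for every family of unital operator algebras containing $D$.
\item Duncan's formula holds for $\calT_X^+\ast_D\calT_X^+$ for every C*-correspondence $X$ over $D$ with unital left action.
\item $D$ is finite-dimensional.
\end{enumerate}
\end{theorem}

In particular, hyperrigidity can be removed from Duncan's theorem when $D=\C$. It can also be removed from Chatzinikolaou's (Corollary~\ref{cor:systems}). For general $D$, Theorem~\ref{thm:regular} gives a weaker hypothesis on the individual factors under which \eqref{eq:duncan} holds, and shows that it cannot be weakened further if C*-algebras are allowed as the other factors. We end by extending the semicrossed product computation of \cite{Duncan1,DFK} to arbitrary unital endomorphisms (Theorem~\ref{thm:semicrossed}).

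\section{Preliminaries}

We fix notation and state the results from dilation theory and from the theory of Cuntz--Pimsner algebras on which the proofs depend.

\subsection{Operator algebras}

Operator algebras are unital and norm closed, and inclusions are unital and completely isometric. A \emph{representation} is a unital completely contractive homomorphism into some $B(H)$. A representation $\pi$ of a C*-algebra $B$ is automatically a $*$-representation, and $\bar\pi$ denotes its normal extension to $B^{**}$. If $\calA\subset B$, then $\calA^{**}$ is the weak* closure of $\calA$ in $B^{**}$. As an operator algebra it does not depend on $B$ \cite[Section 2.5]{BLM}.

The free product $\fp{D}\calA_i$ is generated by copies of the $\calA_i$. Its representations $\ast\rho_i$ correspond to families of representations $\rho_i$ of $\calA_i$ on one Hilbert space which agree on $D$. If the $\calA_i$ are C*-algebras, this is the full amalgamated free product.

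A representation $\rho'$ of $\calA$ on $K\supset H$ is a \emph{dilation} of $\rho:\calA\to B(H)$ if $\rho=P_H\rho'(\cdot)|_H$. By Sarason's lemma we may then write
\[
K=K_-\oplus H\oplus K_+
\]
with $K_+$ and $H\oplus K_+$ invariant. The three summands therefore reduce $\rho'(D)$ for every C*-subalgebra $D\subset\calA$. The representation $\rho$ is \emph{maximal} if $H$ reduces each of its dilations. It follows from the definition that direct sums and direct summands of maximal representations are maximal.

\begin{theorem}[Dritschel and McCullough \cite{DM}; see also \cite{Arveson1}]\label{thm:DM}
Let $\calA$ be an operator algebra.
\begin{enumerate}
\item Every representation of $\calA$ has a maximal dilation.
\item A representation is maximal if and only if it has a unique unital completely positive extension to $\Ce(\calA)$ and this extension is a representation.
\item If a maximal representation is completely isometric, then its extension to $\Ce(\calA)$ is faithful.
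\end{enumerate}
The same statements hold for operator systems, with unital completely positive maps in place of representations of $\calA$.
\end{theorem}

Put $B=\Ce(\calA)$, and call a representation of $B$ maximal if its restriction to $\calA$ is. Let $z\in B^{**}$ be the supremum of the central covers of the maximal representations. A suitable direct sum $\pi_0$ of maximal representations has central cover $z$. Any representation whose central cover lies under $z$ is contained in a multiple of $\pi_0$, and so is maximal. Thus, if
\[
M=zB^{**},
\]
the maximal representations of $B$ are exactly the maps $b\mapsto\theta(zb)$ with $\theta$ a normal representation of $M$. This boundary projection is studied by Clou\^atre and Saikia \cite{CS}. By Theorem~\ref{thm:DM}, multiplication by $z$ is injective on $B$, and $\calA$ is hyperrigid if and only if $z=1$.

\subsection{Tensor algebras}

Let $X$ be a C*-correspondence over $D$. We always assume that the left action $\varphi$ is unital. We regard $D$ and $X$ as subsets of the Toeplitz algebra $\calT_X$, so that $dx=\varphi(d)x$ and $x^*y=\ip{x,y}$. The tensor algebra $\calT_X^+$ is the closed algebra they generate \cite{MS}. Write $\calK(X)$ for the closed span of the operators $\theta_{x,y}=x\ip{y,\cdot}$, and $\psi:\calK(X)\to\calT_X$ for the $*$-homomorphism with $\psi(\theta_{x,y})=xy^*$. The Katsura ideal is
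\[
\calJ_X=\varphi^{-1}(\calK(X))\cap(\ker\varphi)^\perp ,
\]
and $\calO_X$ is the quotient of $\calT_X$ by the relations $d=\psi(\varphi(d))$ for $d\in\calJ_X$. We use the same symbols for elements of $\calT_X$ and for their images in $\calO_X$.

\begin{theorem}\label{thm:CP}
Let $X$ be a C*-correspondence over $D$.
\begin{enumerate}
\item \textup{(Katsoulis and Kribs \cite{KK})} The quotient map $\calT_X\to\calO_X$ is completely isometric on $\calT_X^+$, and $\Ce(\calT_X^+)=\calO_X$.
\item \textup{(Katsura \cite[Proposition 7.14]{Katsura})} Let $C$ be a quotient of $\calT_X$ in which $D$ embeds and to which the gauge action descends. Then $\calT_X\to\calO_X$ factors through $C$.
\item \textup{(Kim \cite[Theorem 1.1]{Kim})} $\calT_X^+$ is hyperrigid if and only if $\calJ_X\cdot X=X$.
\end{enumerate}
\end{theorem}

Kim states (3) for the space $D+X+X^*$. The two versions are equivalent: since $X^*X\subset D$, a unital completely positive map which agrees with a representation on $D+X$ agrees with it on $\calT_X^+$, by the one-sided multiplicative domain theorem.

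\section{C*-envelopes of the free products $\fp{D}\calA_i$}

When the factors are hyperrigid, every representation of $\fp{D}\Ce(\calA_i)$ is maximal. In general one has to identify the closure of the maximal representations. Each factor can be approximated by maximal representations separately, but the approximations must agree exactly on $D$. We show that this can be arranged once $D$ is replaced by $D^{**}$.

\begin{definition}
If $\calA$ is an operator algebra containing the C*-algebra $D$, then $\wt\calA$ is the norm closed subalgebra of $\calA^{**}$ generated by $\calA$ and $D^{**}$.
\end{definition}

\begin{lemma}\label{lem:tilde}
Let $B=\Ce(\calA)$ and $M=zB^{**}$. Multiplication by $z$ is completely isometric on $\calA^{**}$. In particular it identifies $D^{**}$ with a von Neumann subalgebra of $M$. Moreover,
\[
\Ce(\wt\calA)=z\,C^*(B,D^{**})\subset M .
\]
\end{lemma}

\begin{proof}
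Let $\pi$ be the universal representation of $B$, acting on $H$. Choose a maximal representation $\pi'$ of $B$ such that $\pi'|_\calA$ dilates $\pi|_\calA$. By weak* continuity,
\[
\bar\pi(a)=P_H\bar\pi'(a)|_H=P_H\bar\pi'(za)|_H\qquad(a\in\calA^{**}).
\]
Since $\bar\pi$ is faithful, the first assertion follows.

Now let $\theta$ be a faithful normal representation of $M$ on $K$. The representation $a\mapsto\theta(za)$ of $\wt\calA$ is completely isometric, and its restriction to $\calA$ is maximal. In any dilation, $K$ therefore reduces the image of $\calA$. It also reduces the image of the C*-algebra $D^{**}$, and hence that of $\wt\calA$. So the representation is maximal on $\wt\calA$, and Theorem~\ref{thm:DM}(3) applies.
\end{proof}

The next lemma is a standard multiplicity argument. It does the work of the alternating extension procedure often used for amalgamated free products, as in \cite{ADEL}.

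\begin{lemma}\label{lem:absorb}
Let $(M_i)_{i\in I}$ be von Neumann algebras with a common von Neumann subalgebra $N$, and let $\Sigma$ be a set of normal representations of $N$. There are normal representations $\theta_i$ of $M_i$ on one Hilbert space $L$, with a common restriction $\theta$ to $N$, such that $\sigma\oplus\theta$ is unitarily equivalent to $\theta$ for all $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
Choose faithful normal representations $\gamma_i$ of $M_i$. Let $\mu$ be an infinite cardinal which bounds the dimensions of all $\gamma_i$ and all $\sigma\in\Sigma$, and let $\theta_i$ be the sum of $\mu$ copies of $\gamma_i$. Every cyclic normal representation of $N$ is contained in a countable multiple of $\gamma_i|_N$. Hence $\theta_i|_N$ contains every normal representation of dimension at most $\mu$. Two representations, each contained in the other, are unitarily equivalent. It follows that the representations $\theta_i|_N$ and $\sigma\oplus\theta_i|_N$ are all unitarily equivalent. Use these equivalences to move the $\theta_i$ to one space.
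\end{proof}

From now on $\calA=\fp{D}\calA_i$ unless stated otherwise, and we write
\[
B_i=\Ce(\calA_i),\qquad M_i=z_iB_i^{**},\qquad \calF=\fp{D}B_i .
\]
By Lemma~\ref{lem:tilde}, $D^{**}$ is a common von Neumann subalgebra of the $M_i$. The following fact is known \cite{DFK,DorOnSalomon}. We include a proof in our setting.

\begin{lemma}\label{lem:max}
A representation $\rho=\ast\rho_i$ of $\calA$ on $H$ is maximal if and only if every $\rho_i$ is maximal.
\end{lemma}

\begin{proof}
If every $\rho_i$ is maximal, then in any dilation of $\rho$ the space $H$ reduces each factor. Hence $\rho$ is maximal.

Suppose that $\rho$ is maximal. Fix $k\in I$, and let $\rho_k'$ be a dilation of $\rho_k$ on $K_-\oplus H\oplus K_+$. Let $\sigma_\pm$ be the representations of $D$ on $K_\pm$. Apply Lemma~\ref{lem:absorb} with $N=D^{**}$ and $\Sigma=\{\bar\sigma_-,\bar\sigma_+\}$. For $j\ne k$, transporting $\theta_j$ gives representations $\theta_j^\pm$ of $\calA_j$ on $K_\pm\oplus L$ which restrict to $\sigma_\pm\oplus\theta$ on $D$. On
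\[
(K_-\oplus L)\oplus H\oplus(K_+\oplus L),
\]
let $\calA_j$ act by $\theta_j^-\oplus\rho_j\oplus\theta_j^+$ for $j\neq k$. Let $\calA_k$ act by $\rho'_k$ on $K_-\oplus H\oplus K_+$ and by $\theta_k$ on each copy of $L$. These representations agree on $D$. All of them leave $K_+\oplus L$ and $H\oplus K_+\oplus L$ invariant, so compression to $H$ is multiplicative on the algebra they generate. Their free product is thus a dilation of $\rho$. Therefore $H$ reduces it, and in particular $H$ reduces $\rho'_k$.
\end{proof}

Apply Lemma~\ref{lem:max} to a completely isometric maximal representation of $\calA$. By Theorem~\ref{thm:DM} we obtain a surjective $*$-homomorphism
\[
Q:\calF\to\Ce(\calA)
\]
which is the identity on each $\calA_i$. Duncan's formula says that $Q$ is injective. Every maximal representation of $\calA$ extends to $\Ce(\calA)$, so for $x\in\calF$,
\begin{equation}\label{eq:norm}
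\|Q(x)\|=\sup\|(\ast\pi_i)(x)\|,
\end{equation}
where $(\pi_i)$ runs over the families of maximal representations of the $B_i$ which agree on $D$.

We come to the approximation argument. Convexity first makes the disagreement on the amalgam small in norm, and a small positive correction then removes it.

\begin{lemma}\label{lem:cp}
Let $M_1,\dots,M_n$ be von Neumann algebras with a common von Neumann subalgebra $N$, and let $E$ be a finite-dimensional Hilbert space. Suppose that $\phi_i:M_i\to B(E)$ are completely positive maps which agree on $N$. Then $(\phi_i)$ is a pointwise limit of tuples of normal completely positive maps which agree on $N$.
\end{lemma}

\begin{proof}
Let $m=\dim E$. Completely positive maps from a C*-algebra into $B(E)$ correspond to positive functionals on the $m\times m$ matrices over that algebra \cite[Theorem 6.1]{Paulsen}. This correspondence respects restriction, normality and pointwise convergence. So we may assume that $E=\C$.

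Fix $\epsilon>0$ and finite subsets $F_i$ of the unit balls of the $M_i$. Let $\calC$ be the convex set of tuples $g=(g_i)$ of normal positive functionals such that
\[
|g_i(x)-\phi_i(x)|<\epsilon\qquad(x\in F_i,\ 1\le i\le n).
\]
The normal states of a von Neumann algebra are weak* dense in its state space. Hence some net in $\calC$ converges pointwise to $(\phi_i)$. The linear map
\[
R(g)=\bigl((g_i-g_1)|_N\bigr)_{i=1}^n\in (N_*)^n
\]
takes this net to a weakly null net, because $(N_*)^*=N$. By Mazur's theorem, $0$ lies in the norm closure of the convex set $R(\calC)$. Choose $g\in\calC$ such that the hermitian normal functionals $h_i=(g_i-g_1)|_N$ have norm less than $\epsilon$.

Let $h=\sum_j h_j^+$ be the sum of their positive parts. Then $h-h_i$ is positive and normal, with norm at most $(n+1)\epsilon$. In a faithful normal representation of $M_i$ it is a sum of vector functionals, so it extends to a normal positive functional $r_i$ on $M_i$ of the same norm. The restriction of $g_i+r_i$ to $N$ is $g_1|_N+h$, which does not depend on $i$. Finally, $g_i+r_i$ is within $(n+2)\epsilon$ of $\phi_i$ on $F_i$.
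\end{proof}

To pass from completely positive maps to representations, we compress to the span of finitely many words applied to a vector. This device is familiar from the study of residual finite-dimensionality \cite{ExelLoring}.

\begin{lemma}\label{lem:normal}
Let $(M_i)_{i\in I}$ be von Neumann algebras with a common von Neumann subalgebra $N$, and let $C_i$ be C*-algebras with $N\subset C_i\subset M_i$. For every $x\in\fp{N}C_i$,
\[
\|x\|=\sup\|(\ast\rho_i|_{C_i})(x)\|,
\]
where $(\rho_i)$ runs over the families of normal representations of the $M_i$ which agree on $N$.
\end{lemma}

\begin{proof}
The supremum is a seminorm dominated by the norm. So we may assume that $x$ is a finite sum of words $c_1\cdots c_m$, whose letters come from algebras $C_i$ with $i$ in a nonempty finite set $I_0$. Let $\pi$ be a representation of $\fp{N}C_i$, and let $\xi$ be a unit vector. We must bound $\|\pi(x)\xi\|$ by the supremum.

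Let $E$ be the span of $\xi$ and the vectors $\pi(c_j\cdots c_m)\xi$, taken over all final segments of these words. For $i\in I_0$, use Arveson's extension theorem to extend $c\mapsto P_E\pi(c)|_E$ from $C_i$ to a completely positive map $\phi_i:M_i\to B(E)$. These maps agree on $N$. Lemma~\ref{lem:cp} gives a net of normal completely positive maps $\phi_i^\nu\to\phi_i$ which agree on $N$ for each $\nu$.

Fix $\nu$, and write $\phi_i^\nu=V_i^*\pi_i(\cdot)V_i$ with $\pi_i$ a normal representation of $M_i$ on $H_i$. The closed span of $\pi_i(N)V_iE$ carries the minimal Stinespring representation of $\phi_i^\nu|_N$. By uniqueness we may identify all these subspaces with one space $H_0$, so that
\[
H_i=H_0\oplus H_i',\qquad \pi_i|_N=\sigma_0\oplus\sigma_i,\qquad V_i=V_\nu:E\to H_0 .
\]
Apply Lemma~\ref{lem:absorb} to $\sigma_0$ and the $\sigma_i$. For $i\in I_0$, choose a unitary $H_i'\oplus L\to L$ intertwining $\sigma_i\oplus\theta$ with $\theta$, and extend it by the identity on $H_0$. It carries $\pi_i\oplus\theta_i$ to a normal representation $\rho_i^\nu$ of $M_i$ on $H_0\oplus L$ with
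\[
\rho_i^\nu|_N=\sigma_0\oplus\theta,\qquad V_\nu^*\rho_i^\nu(\cdot)V_\nu=\phi_i^\nu .
\]
For $i\notin I_0$, define $\rho_i^\nu$ by transporting $\theta_i$ along an equivalence of $\theta$ with $\sigma_0\oplus\theta$. Put $\rho^\nu=\ast\rho_i^\nu|_{C_i}$.

Suppose that $i\in I_0$, that $c\in C_i$, and that both $\eta$ and $\eta'=\pi(c)\eta$ lie in $E$. Then
\begin{align*}
\|\rho^\nu(c)V_\nu\eta-V_\nu\eta'\|^2
&=\ip{\phi_i^\nu(c^*c)\eta,\eta}-2\operatorname{Re}\ip{\phi_i^\nu(c)\eta,\eta'}+\ip{\phi_i^\nu(1)\eta',\eta'}\\
&\longrightarrow\|\eta'\|^2-2\|\eta'\|^2+\|\eta'\|^2=0 .
\end{align*}
Applying this to the letters of each word from right to left gives
\[
\|\rho^\nu(x)V_\nu\xi-V_\nu\pi(x)\xi\|\to0 .
\]
Since $V_\nu^*V_\nu\to1_E$, we conclude that $\|\pi(x)\xi\|\le\sup_\nu\|\rho^\nu(x)\|$.
\end{proof}

We can now prove Theorem~\ref{thm:A}, in the following form.

\begin{theorem}\label{thm:main}
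The inclusions $\calA_i\subset\wt\calA_i$ extend to a $*$-homomorphism
\[
J:\calF\to\fp{D^{**}}\Ce(\wt\calA_i),
\]
and $\ker J=\ker Q$. Hence the range of $J$ is the C*-envelope of $\fp{D}\calA_i$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tilde}, the algebra $C_i=\Ce(\wt\calA_i)$ satisfies $D^{**}\subset C_i\subset M_i$ and contains $z_iB_i$. Let $J$ be the free product of the maps $b\mapsto z_ib$.

Composition with these maps is a bijection from the normal representations of $M_i$ to the maximal representations of $B_i$. Normal representations agree on $D^{**}$ if and only if they agree on $D$. For $x\in\calF$, the supremum which computes $\|J(x)\|$ in Lemma~\ref{lem:normal} is therefore the supremum in \eqref{eq:norm}. Thus $\|J(x)\|=\|Q(x)\|$.
\end{proof}

Next we identify the condition which should take the place of hyperrigidity in Duncan's theorem. In the following definition and in parts (1) and (2) of the theorem, $\calA$ is a single operator algebra containing $D$, and $B=\Ce(\calA)$.

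\begin{definition}
The algebra $\calA$ is \emph{regular over $D$} if multiplication by $z$ is injective on the C*-subalgebra $C^*(B,D^{**})$ of $B^{**}$. By Lemma~\ref{lem:tilde}, this says that $C^*(B,D^{**})$ is the C*-envelope of $\wt\calA$.
\end{definition}

Hyperrigid algebras, and in particular C*-algebras, are regular because $z=1$. If $D$ is finite-dimensional, then $C^*(B,D^{**})=B$ and every $\calA$ is regular over $D$.

\begin{theorem}\label{thm:regular}
Duncan's formula holds for every family of algebras which are regular over $D$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\calA$ is regular over $D$.
\item Duncan's formula holds for $\calA\ast_DC$ for every C*-algebra $C$ containing $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that each $\calA_i$ is regular, and let $\pi=\ast\pi_i$ be a faithful representation of $\calF$. The restrictions of $\bar\pi_i$ to $C^*(B_i,D^{**})\cong\Ce(\wt\calA_i)$ agree on $D^{**}$. Their free product $\Pi$ satisfies $\Pi\circ J=\pi$. So $J$ is injective, and by Theorem~\ref{thm:main} so is $Q$. This proves the first assertion, which includes the implication from (1) to (2).

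Assume (2). Let $\pi$ be the universal representation of $B$, acting on $H$. Take $C=B(H)$, with $D$ embedded by $\pi$, and consider the representation $\rho=\pi\ast\mathrm{id}$ of $B\ast_DC$ on $H$. Fix a unit vector $\xi\in H$.

By (2), Theorem~\ref{thm:DM} and Lemma~\ref{lem:max}, the algebra $B\ast_DC$ has a faithful representation $\rho_0$ on a space $K$ such that $\pi_0=\rho_0|_B$ is maximal. We may take $\rho_0$ of infinite multiplicity, and then its vector states are weak* dense in the state space. Choose unit vectors $\xi_\nu\in K$ with
\[
\ip{\rho_0(y)\xi_\nu,\xi_\nu}\to\ip{\rho(y)\xi,\xi}\qquad(y\in B\ast_DC).
\]
For $\eta\in H$ let $k_\eta=\ip{\cdot,\xi}\eta\in C$, and define contractions $V_\nu:H\to K$ by $V_\nu\eta=\rho_0(k_\eta)\xi_\nu$. Then $\|V_\nu\eta\|\to\|k_\eta\xi\|=\|\eta\|$.

The elements $x\in B^{**}$ for which
\begin{equation}\label{eq:intertwine}
\|\bar\pi_0(x)V_\nu\eta-V_\nu\bar\pi(x)\eta\|\to0\qquad\text{for all }\eta\in H
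\end{equation}
form a norm closed algebra. For $d\in D$ we have $dk_\eta=k_{\pi(d)\eta}$, so $\pi_0(d)V_\nu=V_\nu\pi(d)$. This identity passes to $D^{**}$ by weak* continuity. For $b\in B$ put $y=bk_\eta-k_{\pi(b)\eta}\in B\ast_DC$. Then
\[
\|\pi_0(b)V_\nu\eta-V_\nu\pi(b)\eta\|=\|\rho_0(y)\xi_\nu\|\to\|\rho(y)\xi\|=0 .
\]
Hence \eqref{eq:intertwine} holds for all $x\in C^*(B,D^{**})$. For such $x$ we obtain
\[
\|x\|=\|\bar\pi(x)\|\le\|\bar\pi_0(x)\|\le\|zx\|,
\]
which is (1).
\end{proof}

Recall that the coproduct $S_1\oplus_1S_2$ of two operator systems is the operator system whose unital completely positive maps correspond to pairs of such maps on $S_1$ and $S_2$ with a common codomain.

\begin{corollary}\label{cor:systems}
For all operator systems $S_1$ and $S_2$,
\[
\Ce(S_1\oplus_1S_2)=\Ce(S_1)\ast_\C\Ce(S_2).
\]
\end{corollary}

\begin{proof}
Let $\phi=(\phi_1,\phi_2)$ be a unital completely positive map from the coproduct to $B(H)$. If both $\phi_i$ are maximal, then so is $\phi$. Conversely, let $\phi_1'$ dilate $\phi_1$ on $H\oplus K$, and let $\omega$ be a state of $S_2$. Then $(\phi_1',\phi_2\oplus\omega(\cdot)1_K)$ dilates $\phi$. So maximality of $\phi$ implies that of $\phi_1$, and likewise that of $\phi_2$. This gives \eqref{eq:norm} with $D=\C$ and $B_i=\Ce(S_i)$. Now apply Lemma~\ref{lem:normal} with $N=\C$, $M_i=z_iB_i^{**}$ and $C_i=z_iB_i\cong B_i$.
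\end{proof}

For tensor algebras, everything in Theorem~\ref{thm:main} can be computed. Given a C*-correspondence $X$ over $D$, let
\[
\wt X=\overline{\operatorname{span}}\;D^{**}XD^{**}\subset\calT_X^{**},
\]
with the closure taken in norm. For $x,y\in X$ we have $x^*Dy\subset D$, and hence $x^*D^{**}y\subset D^{**}$. So $\wt X$ is a C*-correspondence over $D^{**}$. The kernel of its left action $\wt\varphi$ is weak* closed, and thus equals $(1-q)D^{**}$ for a central projection $q$. Consequently
\begin{equation}\label{eq:katsura}
\calJ_{\wt X}=\{d\in qD^{**}:\wt\varphi(d)\in\calK(\wt X)\}.
\end{equation}

\begin{corollary}\label{cor:tensor}
Let $(X_i)_{i\in I}$ be C*-correspondences over $D$. Then $\Ce(\fp{D}\calT^+_{X_i})$ is the C*-subalgebra of $\fp{D^{**}}\calO_{\wt X_i}$ generated by $D$ and the spaces $X_i$.
\end{corollary}

\begin{proof}
Fix $i$, write $X=X_i$, and let $C=C^*(D^{**},\wt X)\subset\calT_X^{**}$. This is a quotient of $\calT_{\wt X}$ in which $D^{**}$ embeds. The second duals of the gauge automorphisms of $\calT_X$ fix $D^{**}$ and act by scalars on $\wt X$, so the gauge action of $\calT_{\wt X}$ descends to $C$. By Theorem~\ref{thm:CP}(2) we have surjections
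\[
\calT_{\wt X}\to C\to\calO_{\wt X}.
\]
Their composition is completely isometric on $\calT^+_{\wt X}$, and therefore so is the first map. That map sends $\calT^+_{\wt X}$ onto the closed algebra generated by $D^{**}$ and $X$, which is $\wt\calA_i$ for $\calA_i=\calT_X^+$. Thus $\Ce(\wt\calA_i)=\calO_{\wt X}$, and Theorem~\ref{thm:main} gives the result.
\end{proof}

The ideal $\calJ_{\wt X}$ can impose relations which $\calJ_X$ does not. Such a relation identifies an element of $\calO_X$ with an element of $D^{**}$, and it becomes visible when there are two factors.

\begin{lemma}\label{lem:double}
Suppose that Duncan's formula holds for $\calT_X^+\ast_D\calT_X^+$. Let $k\in\calK(X)$ and $d\in D^{**}$ satisfy $dx=k(x)$ in $\calT_X^{**}$ for all $x\in X$. Then $k\in\varphi(\calJ_X)$.
\end{lemma}

\begin{proof}
In $\calT_X^{**}$ we have $(d-\psi(k))DX=0$. By weak* continuity, $(d-\psi(k))\wt X=0$. Write $k$ as a limit of finite sums $\sum\theta_{x_j,y_j}$ with $x_j,y_j\in X$. On $\wt X$ these sums act by left multiplication by $\sum x_jy_j^*$, so they converge in norm to $\wt\varphi(d)=\wt\varphi(qd)$. By \eqref{eq:katsura}, $qd\in\calJ_{\wt X}$, and therefore $\lim\sum x_jy_j^*=qd$ in $\calO_{\wt X}$.

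Let $b=\psi(k)\in\calO_X$, and let $b_1,b_2$ be its two copies in $\calO_X\ast_D\calO_X$. We have shown that $J(b_1)=qd=J(b_2)$. By hypothesis and Theorem~\ref{thm:main}, $b_1=b_2$.

Let $\pi$ be the universal representation of $\calO_X$. For each unitary $u\in\pi(D)'$, the representations $\pi$ and $u\pi(\cdot)u^*$ agree on $D$. Applying their free product to $b_1=b_2$ shows that $\pi(b)$ commutes with $u$. Hence $\pi(b)\in\pi(D)''$, that is, $b\in D^{**}\cap\calO_X$. By the Hahn--Banach theorem this intersection is $D$.

For $x\in X$ we now have $\varphi(b)x=\psi(k)x=k(x)$ in $\calO_X$, so $\varphi(b)=k$. If $c\in\ker\varphi$, then $cb=\psi(\varphi(c)k)=0$. Thus $b\in\calJ_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:regular} shows that (3) implies (1), and (2) is a special case of (1). Suppose that $D$ is infinite-dimensional. We construct $X$ for which (2) fails.

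Consider the ideals of $D$ which are isomorphic to the compact operators on some nonzero Hilbert space. They are simple, hence mutually orthogonal, and they generate their $c_0$-direct sum $S$. A unital algebra of this form is finite-dimensional, so $S\neq D$. Choose an irreducible representation $\sigma$ of $D$ on $H$ which vanishes on $S$. Let $X$ be the Hilbert $D$-module $H\otimes D$, with left action $\sigma\otimes1$. Since $\calK(X)=\calK(H)\otimes D$,
\[
\calJ_X=\sigma^{-1}(\calK(H))\cap(\ker\sigma)^\perp .
\]
If this ideal were nonzero, $\sigma$ would restrict to a faithful irreducible representation of it by compact operators. We would then have $\calJ_X\cong\calK(H)$ and $\calJ_X\subset S\subset\ker\sigma$, which is absurd. So $\calJ_X=0$.

For $\eta\in H$, $a\in D$ and $d\in D^{**}$, we have
\[
d(\eta\otimes a)=\bar\sigma(d)\eta\otimes a\qquad\text{in }\calT_X^{**}.
\]
Indeed, this holds for $d\in D$, and both sides are weak* continuous in $d$. As $\sigma$ is irreducible, we can choose $d$ so that $e=\bar\sigma(d)$ is a rank one projection. Then $k=e\otimes1$ is a nonzero element of $\calK(X)$ with $dx=k(x)$ for all $x\in X$. Since $\calJ_X=0$, Lemma~\ref{lem:double} shows that Duncan's formula fails for $\calT_X^+\ast_D\calT_X^+$.
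\end{proof}

The counterexample is separable whenever $D$ is. For two copies of a finitely generated correspondence, Duncan's hypothesis is in fact necessary.

\begin{corollary}
If $\calK(X)$ contains the identity operator, the following are equivalent:
\begin{enumerate}
\item Duncan's formula holds for $\calT_X^+\ast_D\calT_X^+$.
\item $\calJ_X\cdot X=X$.
\item $\calT_X^+$ is hyperrigid.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:double} with $d=1$ and $k=1$ shows that (1) implies (2). Theorem~\ref{thm:CP}(3) shows that (2) implies (3), and Theorem~\ref{thm:regular} shows that (3) implies (1).
\end{proof}

We turn to multivariable dynamics. Let $\alpha_1,\dots,\alpha_n$ be unital $*$-endomorphisms of $D$. The semicrossed product $D\times_\alpha\F_n^+$ is the universal operator algebra generated by $D$ and contractions $s_1,\dots,s_n$ with
\[
ds_i=s_i\alpha_i(d)\qquad(d\in D);
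\]
see \cite{DK,DFK}. Comparing universal properties, it is the free product over $D$ of the one-variable algebras $D\times_{\alpha_i}\Z_+$. By \cite{MS}, $D\times_{\alpha_i}\Z_+=\calT^+_{X_i}$, where $X_i$ is the Hilbert module $D$ with left action $\alpha_i$, and $s_i$ is the vector $1\in X_i$.

The covariance relation extends to $D^{**}$ by weak* continuity. So $\wt X_i=s_iD^{**}$ is the Hilbert module $D^{**}$ with left action $\alpha_i^{**}$. Let $q_i$ be the central projection with
\[
\ker\alpha_i^{**}=(1-q_i)D^{**}.
\]
Every element of $D^{**}$ acts compactly on $\wt X_i$, so $\calJ_{\wt X_i}=q_iD^{**}$ by \eqref{eq:katsura}. The algebra $\calT_{\wt X_i}$ is universal for $D^{**}$ and an isometry $s_i$ with $ds_i=s_i\alpha_i^{**}(d)$. The additional relations in $\calO_{\wt X_i}$ read
\[
d=s_i\alpha_i^{**}(d)s_i^*=ds_is_i^*\qquad(d\in q_iD^{**}).
\]
Since $(1-q_i)s_i=0$, they amount to the single relation $s_is_i^*=q_i$. Corollary~\ref{cor:tensor} now yields the envelope.

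\begin{theorem}\label{thm:semicrossed}
Let $\alpha_1,\dots,\alpha_n$ be unital $*$-endomorphisms of a unital C*-algebra $D$. Let $\calU$ be the universal C*-algebra generated by a unital copy of $D^{**}$ and elements $s_1,\dots,s_n$ subject to
\[
s_i^*s_i=1,\qquad s_is_i^*=q_i,\qquad ds_i=s_i\alpha_i^{**}(d)\quad(d\in D^{**}).
\]
Then $\Ce(D\times_\alpha\F_n^+)$ is the C*-subalgebra of $\calU$ generated by $D$ and $s_1,\dots,s_n$.
\end{theorem}

As a condition on an individual representation, read through its normal extension, $s_is_i^*=q_i$ is the fullness condition of Davidson and Katsoulis for classical systems \cite{DK}. Bilich \cite{Bilich} describes the maximal representations of general correspondences. The point of Theorem~\ref{thm:semicrossed} is that $\calU$ is defined by C*-relations alone, with no normality requirement on $D^{**}$.

Give $D$ degree $1\in\F_n$, and give $s_i$ the degree of the $i$th free generator $g_i$. Call an element \emph{homogeneous of degree $w$} if it lies in the closed span of the words of degree $w$ in $D$, the $s_i$ and the $s_i^*$. One might hope to avoid the bidual by imposing homogeneous relations on $\calF$, as one does to pass from $\calT_X$ to $\calO_X$. This is impossible even for classical systems.

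\begin{example}
Let $\Omega=\F_2\cup\{\infty\}$ be the one-point compactification, and let $D=C(\Omega)$, so that $D^{**}=\ell^\infty(\Omega)$. Let $\sigma_1,\sigma_2$ be left multiplication by $g_1,g_2$, fixing $\infty$, and let $\sigma_3$ be the constant map $\infty$. Put $\alpha_i(f)=f\circ\sigma_i$. Then $q_1=q_2=1$, and $q_3$ is the indicator function of $\{\infty\}$. We claim that $\ker Q$ is not generated by homogeneous elements.

Here $\calJ_{X_1}=\calJ_{X_2}=D$ and $\calJ_{X_3}=0$. The representations of $\calF$ are thus the covariant ones in which $s_1,s_2$ are unitaries and $s_3$ is an isometry. Consider
\[
y=(s_1+s_1^*+s_2+s_2^*)(1-s_3s_3^*)\in\calF .
\]
By Lemma~\ref{lem:normal} and Theorem~\ref{thm:main}, $\|Q(y)\|$ can be computed in representations of $\calU$ which are normal on $\ell^\infty(\Omega)$. In such a representation, $1-s_3s_3^*$ is the sum of the projections associated with the points of $\F_2$. The unitaries $s_1,s_2$ permute these projections by left translation, so on their sum they generate a multiple of the regular representation. Kesten's formula \cite{Kesten} gives $\|Q(y)\|\le2\sqrt3$.

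Define a representation $\pi$ of $\calF$ on $\ell^2(\Z_+)$ by letting $\pi(f)=f(\infty)1$ and $\pi(s_1)=\pi(s_2)=1$, and letting $\pi(s_3)$ be the unilateral shift. Then $\|\pi(y)\|=4$, so $\pi$ does not vanish on $\ker Q$.

Let $\lambda$ be the left regular representation of $\F_3$. Define a representation $\pi'$ of $\calF$ on $\ell^2(\Z_+)\otimes\ell^2(\F_3)$ by
\[
\pi'(f)=f(\infty)1,\qquad \pi'(s_i)=\pi(s_i)\otimes\lambda_{g_i}.
\]
We show that $\pi'$ does vanish on $\ker Q$. Let $c:\F_3\to\F_2$ be the homomorphism which fixes $g_1,g_2$ and sends $g_3$ to $1$. For $t\in\F_2$ and $f\in\ell^\infty(\Omega)$, set $\pi_t(s_i)=\pi'(s_i)$ and
\[
\pi_t(f)(e_m\otimes\delta_w)=
\begin{cases}
f(c(w)t)\,e_0\otimes\delta_w & \text{if } m=0,\\
f(\infty)\,e_m\otimes\delta_w & \text{if } m\ge1 .
\end{cases}
\]
The covariance relations for $s_1,s_2$ hold because $c(g_iw)=g_ic(w)$ for $i=1,2$. The relations for $s_3$ hold because the range of $\pi_t(s_3)$ is spanned by the vectors with $m\geq1$. So $\pi_t$ is a representation of $\calU$. As $t\to\infty$, the operators $\pi_t(f)$ converge strongly to $f(\infty)1$ for every $f\in C(\Omega)$. Hence $\pi_t(J(x))\to\pi'(x)$ strongly for every $x\in\calF$, and $\pi'$ vanishes on $\ker J=\ker Q$.

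If $x\in\ker Q$ is homogeneous of degree $w$, then $\pi(x)\otimes\lambda_w=\pi'(x)=0$. Thus $\pi$ annihilates every homogeneous element of $\ker Q$ without annihilating $\ker Q$, which proves the claim.
\end{example}

\end{document}
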